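# Optimal Bounds on the Subgap Conductivity of a Superconducting-Normal Tunnel Interface of Arbitrary Layout

Claude

*Autonomous unpublished manuscript*

**Abstract.** The subgap current of a tunnel junction between a superconductor and a diffusive normal metal is known for an arbitrary layout to second order in the tunnel conductance $G_T$. We show that the same linear diffusion problem controls it to all orders. At zero bias it gives two-sided bounds on the conductance, and both are attained. At every subgap voltage it gives an upper bound, which implies that no layout has a differential conductance above $0.406\,G_T\,\Delta/\sqrt{\Delta^2-e^2V^2}$. The constant is optimal. Well below the gap, the exact current never exceeds $\pi$ times the second-order one, and we bound their relative difference uniformly in voltage, temperature and layout.

PACS numbers: 74.45.+c, 74.50.+r, 73.23.-b

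Below the gap $\Delta$, charge crosses a tunnel barrier between a normal metal (N) and a superconductor (S) two electrons at a time. Hekking and Nazarov showed that the rate of this process is set by interference in the electrodes, and expressed it through diffusion propagators for any layout [1]. Their formula is of second order in the normal-state conductance $G_T$ of the barrier. It fails when the interference becomes strong. For an infinite junction, for instance, it predicts an infinite zero-bias conductance.

Higher orders are contained in the Usadel equation [2] with tunnel boundary conditions [3]. Volkov, Zaitsev and Klapwijk used it to describe the zero-bias anomaly [4], and Nazarov turned it into a circuit theory [5]. For a barrier in series with a resistor the crossover to strong coupling is known, including a minimum of the resistance [4–6]. Wires have been studied at finite voltage [7], recently with a barrier at each end [8]. These results concern particular layouts. In general the nonlinear equations have to be solved anew for each structure, often numerically [9]. The general zero-bias statement that follows from the circuit rules is that the conductance does not exceed its normal-state value. At finite energy even this fails, because the proximity effect enhances the conductivity of the metal [10].

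Our purpose is to obtain results that hold for every layout and to all orders in $G_T$, but need as input only the linear problem of Ref. [1]. We first bracket the zero-bias conductance. We then find the largest conductance that any layout can have at low voltage, through a bound that holds in the whole subgap range. Finally we compare the exact current with the second-order one. To our knowledge these inequalities are new.

We begin by recalling the quasiclassical description [2–4,7]. The normal electrode is a bounded connected region of any shape, attached to a reservoir at voltage $V$. Its conductivity $\sigma$ and diffusion constant $D$ may depend on position, and we put $m=2\sigma/\hbar D$. The barrier has low transparency and conductance $g(\mathbf r)\ge0$ per unit area. Its total conductance may be small or large compared with that of the electrode. There is no magnetic field, inelastic scattering or charging energy. Unless stated otherwise, the superconductor has its bulk properties up to the barrier.

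We write $\int$ for volume integrals and $\langle\varphi\rangle=\int d^2r\,g\varphi$ for barrier integrals, so that $\langle1\rangle=G_T$. The operator $L=-\nabla\cdot\sigma\nabla$ acts on functions that vanish at the reservoir. Terms containing $g$ are surface sources, and the rest of the surface is insulating. Everything below applies equally to a thin film, with $g$ spread over its plane.

At energy $0\le E<\Delta$ the spectral angle $\theta=\alpha+i\beta$ obeys

$$L\theta+zm\sin\theta=ng\Big(\cos\theta-\frac z\Delta\sin\theta\Big),\qquad z=-iE,\quad n=\frac{\Delta}{\sqrt{\Delta^2-E^2}}.\tag{1}$$

We take the retarded solution with its standard properties. It is analytic for ${\rm Re}\,z>0$ and continuous up to the energy axis. Its density of states is positive, so $|\alpha|<\pi/2$. For real $z\ge0$ it is real, with $0\le\theta\le\pi/2$.

The distribution function, normalized to $f=1$ at the reservoir, and the spectral conductance follow from

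$$-\nabla\cdot(\sigma\cosh^2\!\beta\,\nabla f)+ngf\sin\alpha\cosh\beta=0,\qquad G(E)=n\langle f\sin\alpha\cosh\beta\rangle.\tag{2}$$

The subgap current is

$$I=\frac1{2e}\int_0^\Delta dE\,G(E)\Big[\tanh\frac{E+eV}{2T}-\tanh\frac{E-eV}{2T}\Big].\tag{3}$$

At $T=0$ the differential conductance is $G(eV)$.

To second order in $g$ one recovers the normal-side interference term of Ref. [1], with the prefactor fixed by Eq. (1):

$$G_2(E)=n^2\,{\rm Re}\,F_0(-iE),\qquad F_0(z)=\langle u_z\rangle,\qquad(L+zm)u_z=g.\tag{4}$$

We call the corresponding current $I_2$. The static solution $u=L^{-1}g$ is the potential produced by injecting a current density $g$ through the barrier. We need only three numbers from it:

$$u_-=\min_{\rm barrier}u,\qquad\bar u=\frac{\langle u\rangle}{G_T}=\frac{G_2(0)}{G_T},\qquad u_+=\max_{\rm barrier}u.\tag{5}$$

We call a junction *lumped* if $u$ is constant on the barrier. This constant is $x=G_TR$, where $R$ is the series resistance. The known zero-bias conductance of a lumped junction [4–6] is $G_Th(x)$, with

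$$h(x)=\frac1{x+1/\sin t},\qquad t=x\cos t,\qquad0\le t<\pi/2.\tag{6}$$

Differentiation shows that $h$ increases as long as $\cot^2t>1+t\tan t$, and decreases afterwards. Its maximum is at

$$t_*\simeq0.677,\qquad x_*\simeq0.870,\qquad h_*=h(x_*)\simeq0.4057.\tag{7}$$

We also use the decreasing function $\eta(x)=h(x)/x=(x^2+2t/\sin2t)^{-1}$.

Let us first treat an arbitrary layout at $E=0$. Here $L\theta=g\cos\theta$ and $1-f=L^{-1}(gf\sin\theta)$, with $0\le f\le1$. The symmetry of $L$ gives $\langle1-f\rangle=\langle uf\sin\theta\rangle$.

Take $x=u_+$, the corresponding $t$, and $k=\sin t/x$. The function $\vartheta=u\cos t$ solves $L\vartheta=g\cos t$ and is at most $t$ on the barrier. Wherever $\vartheta>\theta$ on the barrier, we therefore have $\cos\theta>\cos t$. Multiplying the difference of the two equations by the positive part $(\vartheta-\theta)_+$ gives

$$\int\sigma|\nabla(\vartheta-\theta)_+|^2=\langle(\cos t-\cos\theta)(\vartheta-\theta)_+\rangle\le0 .$$

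Hence $\theta\ge\vartheta$, and concavity of the sine gives $\sin\theta\ge ku$ on the barrier. It follows that

$$G(0)\ge k\langle uf\rangle\ge k\big[G_2(0)-x\langle1-f\rangle\big]\ge k\big[G_2(0)-x^2G(0)\big].$$

Next take $x=u_-$, with $k=1$ if $u_-=0$. Now $\vartheta\ge t$ on the barrier, and the same argument gives $\theta\le\vartheta$. Where $\theta\le t$ we have $\sin\theta\le\sin t\le ku$. Where $\theta>t$ we have $\sin\theta\le\theta\sin t/t\le ku$. All three inequalities in the last display are thus reversed. Since $k/(1+kx^2)=\eta(x)$, we obtain

$$\boxed{\;\eta(u_+)\le\frac{G(0)}{G_2(0)}\le\eta(u_-)\;}\tag{8}$$

for every layout and every coupling strength. A lumped junction attains both bounds. Using $t\cot t\le1-t^2/3$ one finds $\eta(x)\ge(1+5x^2/3)^{-1}$. The second-order result thus overestimates $G(0)$, by a factor of at most $1+5u_+^2/3$.

This comparison argument does not extend to finite energy. The angle is then complex, the conductivity in Eq. (2) is enhanced, and the barrier term can be negative in places. The way forward is to use the combination

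$$\chi=\frac{\cos\alpha}{\cosh\beta},\qquad0<\chi\le1 .$$

We abbreviate $\tilde\sigma=\sigma\cosh^2\beta$. Multiply Eq. (1) by $w(\sin\theta)^*$, with $w$ real, integrate, and take the real part. No boundary condition on $w$ is needed, because $\sin\theta$ vanishes at the reservoir. Both terms containing $z$ drop out. With

$${\rm Re}[(\sin\theta)^*\nabla\theta]=-\cosh^2\!\beta\,\nabla\chi,\qquad{\rm Re}[(\sin\theta)^*\cos\theta]=\sin\alpha\cos\alpha,$$

we find

$$\int\tilde\sigma\big(\chi w|\nabla\theta|^2-\nabla\chi\cdot\nabla w\big)=n\langle w\sin\alpha\cos\alpha\rangle.\tag{9}$$

The quadratic form belonging to Eq. (2) is

$$Q[f]=\int\tilde\sigma|\nabla f|^2+n\langle f^2\sin\alpha\cosh\beta\rangle .$$

We make the classical ground-state substitution of Jacobi and Picone, $f=\chi v$. Equation (9) with $w=f^2/\chi$ then gives

$$Q[\chi v]=\int\sigma\cos^2\!\alpha\,\big(|\nabla v|^2+v^2|\nabla\theta|^2\big)\ge0.\tag{10}$$

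Since $Q$ is nonnegative, the solution of Eq. (2) minimizes it among functions equal to 1 at the reservoir. The minimum is $G(E)$. The choice $v=1$, together with Eq. (9) for $w=1$, already gives $G(E)\le nG_T/2$.

To reach the optimal bound we use trial functions with prescribed level surfaces, as Pólya and Szegő did for capacities [11]. Put $\psi=\arccos\chi$, so that $|\alpha|\le\psi<\pi/2$. Geometrically, $\psi$ is the distance on the unit sphere from $(1,0,0)$ to the point

$$(\cos\alpha/\cosh\beta,\ \sin\alpha/\cosh\beta,\ \tanh\beta).$$

The line element of the sphere in these coordinates is $|d\theta|/\cosh\beta$. Consequently $|\nabla\psi|\le|\nabla\theta|$.

Let $H(\psi)\ge0$ be piecewise smooth, with $H(0)=0$. Equation (9) with $w=H/\sin\psi$ yields

$$\int\tilde\sigma H'(\psi)|\nabla\psi|^2\le n\Big\langle\sin\alpha\cos\alpha\,\frac{H(\psi)}{\sin\psi}\Big\rangle.\tag{11}$$

We now have two variational estimates. For any $U(\psi)$ with $U(0)=1$ we have $G(E)\le Q[U]$. For any $\varphi(\psi)$ with $\varphi(0)=0$, the variational principle for $Lu=g$ and the inequality $\sigma\le\tilde\sigma$ give

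$$n^2G_2(0)\ge2n\langle\varphi\rangle-\int\tilde\sigma|\nabla\varphi|^2 .$$

We combine the two with a multiplier $\mu\ge0$ and apply Eq. (11) with $H'=U'^2+\mu\varphi'^2$. The result is

$$G(E)-\mu n^2G_2(0)\le n\big\langle W(\psi)\sin\alpha\cos\alpha-2\mu\varphi(\psi)\big\rangle,\qquad W=\frac{U^2}{\cos\psi}+\frac H{\sin\psi}\ge0.\tag{12}$$

All volume integrals have disappeared. It remains to bound the barrier integrand pointwise.

Fix $0<x\le x_*$ and the corresponding $t\le t_*<\pi/4$. Define

$$a=\frac1{t+\cot t}\le\frac2\pi,\qquad b=a^2\Big[\frac{\cot^2t}{1+t\tan t}-1\Big]\ge0,\qquad\mu=b\cos^2t .$$

For $\psi\le\pi/4$ we take $U=1-a\psi$ and $\varphi=\psi/\cos t$, so that $H=(a^2+b)\psi$. In this range $\sin\alpha\cos\alpha\le\sin\psi\cos\psi$. The integrand in Eq. (12) is therefore at most

$$\Psi(\psi)=(1-a\psi)^2\sin\psi+(a^2+b)\psi\cos\psi-2b\psi\cos t.\tag{13}$$

This function is concave on $[0,\pi/2]$, because

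$$-\Psi''=\big[(1-a\psi)^2+2b\big]\sin\psi+\big[4a(1-a\psi)+(a^2+b)\psi\big]\cos\psi\ge0 .$$

Using $1-at=a\cot t$ and $h(x)=a\cos t$, we find

$$\Psi'(t)=\cos t\,\big[a^2\cot^2t-(a^2+b)(1+t\tan t)\big]=0,\qquad\Psi(t)=h(x)-\mu x .$$

Thus $\Psi\le h(x)-\mu x$.

For $\psi>\pi/4$ we take $U\propto\cos\psi$ and $\varphi$ constant, both joined continuously at $\pi/4$. The terms containing $U$ then cancel in $W'$, leaving $W'=-H\cos\psi/\sin^2\psi\le0$. Since $\sin\alpha\cos\alpha\le1/2$, the integrand is at most

$$\tfrac12W(\pi/4)-2\mu\varphi(\pi/4)=\Psi(\pi/4).$$

It obeys the same bound as before.

Equation (12) now reads $G(E)\le nG_T[h(x)+\mu(n\bar u-x)]$. If $n\bar u\le x_*$ we choose $x=n\bar u$. Otherwise we choose $x=x_*$, for which $\mu=0$. We arrive at our central result:

$$\boxed{\;G(E)\le nG_T\,h\big(\min\{n\bar u,\,x_*\}\big)\le0.406\,G_T\,\frac{\Delta}{\sqrt{\Delta^2-E^2}}\;}\tag{14}$$

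for every layout and every $E<\Delta$.

At zero bias the first bound is optimal for each given pair $G_T$, $G_2(0)$. For $\bar u\le x_*$ a lumped junction attains it. For $\bar u>x_*$ it is approached by two lumped junctions in parallel. One has $x=x_*$ and carries almost all of $G_T$. The other has a series resistance large enough to supply the rest of $G_2(0)$. Shrinking these structures at fixed resistances, so that their Thouless energy exceeds $E$, shows that the bound is also optimal for $E\ll\Delta$.

The design problem is thereby solved at low voltage. No shaping of the electrode, and no use of finite-bias resonances, improves on a lumped junction with $R\simeq0.87/G_T$.

Reference [1] also contains a contribution from interference in the superconductor. At zero bias the ceiling $h_*G_T$ survives when this is included to all orders. Let the superconductor be diffusive, of any shape, with a real pair potential $\Delta(\mathbf r)\ge0$. Write its spectral angle as $\pi/2-y$, with $0\le y\le\pi/2$. On the barrier put $\Theta=\theta+y$, the two angles being taken at facing points. The Usadel equations in N and S become

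$$L\theta=g\cos\Theta,\qquad Ly+m\Delta\sin y=g\cos\Theta .$$

If a bulk superconducting reservoir is attached, $y$ and $f$ vanish there. The conductance is the minimum of

$$\int_{N+S}\sigma|\nabla f|^2+\int_Sm\Delta f^2\cos y+\langle(f_N-f_S)^2\sin\Theta\rangle .$$

Take $f_N=1-a\theta$ and $f_S=ay$, with $a=a(t_*)\simeq0.521$. We have $y^2\cos y\le y\sin y$. Multiplying the two Usadel equations by $\theta$ and $y$ respectively, and integrating, we see that the volume terms are at most $a^2\langle\Theta\cos\Theta\rangle$. Hence $G(0)\le\langle\Psi(\Theta)\rangle$, where $\Psi$ is the function (13) with $b=0$.

On $[0,\pi/2]$ we have shown that $\Psi\le h_*$. On $[\pi/2,\pi]$ we have $\Psi\le(1-a\Theta)^2\sin\Theta$. This is below $1/16$ up to $3\pi/4$ and below $0.3$ beyond. Therefore $G(0)\le h_*G_T$ for arbitrary layouts of both electrodes.

We now return to a bulk superconductor and compare the current itself with $I_2$. We take $eV,T\ll\Delta$, that is, $\Delta\to\infty$ in Eqs. (1)–(3), and $V>0$. Integration by parts in Eq. (3) expresses $I(V,T)$ as an integral of $I(V',0)$ over $V'>0$ with a nonnegative kernel. It is therefore enough to work at $T=0$.

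Expansion in diffusion modes gives $F_0(z)=\sum_jc_j/(\lambda_j+z)$, with $c_j\ge0$ and $\lambda_j>0$. Since $\arctan s\ge s/(1+s)$,

$$eI_2=\sum_jc_j\arctan\frac{eV}{\lambda_j}\ge eVF_0(eV).\tag{15}$$

The nonlinear counterpart of $F_0$ is $F(z)=\langle\sin\theta\rangle$. The trial function $f=1$ shows that $G(E)\le{\rm Re}\,F(-iE)$.

For ${\rm Re}\,z>0$, the left side of Eq. (9) acquires the term ${\rm Re}\,z\int mw|\sin\theta|^2$. Taking $w=1/\chi$ shows that ${\rm Re}\,F\ge0$ in the whole half plane. The Herglotz representation of such a function gives, for real $\omega>0$,

$$F(\omega)\ge\frac2\pi\int_0^\infty dE\,\frac{\omega\,{\rm Re}\,F(-iE)}{\omega^2+E^2}.$$

To compare $F$ with $F_0$, introduce the norm $\|\varphi\|^2=\int\sigma|\nabla\varphi|^2+|z|\int m|\varphi|^2$. For functions vanishing at the reservoir, the Cauchy–Schwarz inequality gives

$$|\langle\varphi\rangle|^2\le F_0(|z|)\,\|\varphi\|^2.\tag{16}$$

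At $z=\omega$, multiplying Eq. (1) by $\sin\theta$ gives $\|\sin\theta\|^2\le\langle\sin\theta\cos\theta\rangle\le F(\omega)$. Equation (16) then implies $F(\omega)\le F_0(\omega)$. Keeping only $E<eV$ in the Herglotz integral, we obtain

$$eI\le\frac\pi2\Big(\omega+\frac{e^2V^2}\omega\Big)F_0(\omega)\qquad\text{for all }\omega>0.\tag{17}$$

With $\omega=eV$ and Eq. (15), this gives $0\le I\le\pi I_2$ at any coupling.

For weak coupling we can do better. Let $\rho=u_+$ be smaller than a suitable numerical constant. In what follows, $C$ denotes numerical constants that are independent of the layout and of $z$. There are three steps.

First we bound $\theta$. Let $\Lambda=-\ln\chi$, which is at least $\alpha^2/2$. The chain rule and Eq. (1) give, for ${\rm Re}\,z\ge0$,

$$L\Lambda+P\le g\,\frac{\sin\alpha}{\cosh\beta},\qquad P=\sigma\Big(\frac{|\nabla\alpha|^2}{\cos^2\alpha}+\frac{|\nabla\beta|^2}{\cosh^2\beta}\Big).$$

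The operator $L^{-1}$ preserves positivity, and $u\le\rho$ everywhere by the maximum principle. Hence $\Lambda+L^{-1}P\le\rho\max|\alpha|$. This implies $|\alpha|\le2\rho$, and then

$$|\theta|\le C\rho,\qquad L^{-1}\big(\sigma|\nabla\theta|^2\big)\le C\rho^2.\tag{18}$$

Second, we compare $G$ with ${\rm Re}\,F$. The minimizer of $\int\sigma(|\nabla v|^2+v^2|\nabla\theta|^2)$, with $v=1$ at the reservoir, satisfies $0\le v\le1$ and $1-v=L^{-1}(\sigma|\nabla\theta|^2v)$. By Eq. (18), $v\ge1-C\rho^2$. Equation (10) then gives $G\ge(1-C\rho^2)\int\sigma|\nabla\theta|^2$. On the other hand,

$${\rm Re}\,F=Q[1]=\int\tilde\sigma\Big(|\nabla\theta|^2+\frac{|\nabla\chi|^2}{\chi^2}\Big)\le(1+C\rho^2)\int\sigma|\nabla\theta|^2 .$$

Thus $(1-C\rho^2)\,{\rm Re}\,F\le G\le{\rm Re}\,F$ on the energy axis.

Third, we compare $F$ with $F_0$. Define the bilinear form $B(\varphi,\xi)=\int\sigma\nabla\varphi\cdot\nabla\xi+z\int m\varphi\xi$. For ${\rm Re}\,z\ge0$ it satisfies $|B(\varphi,\varphi^*)|\ge\|\varphi\|^2/\sqrt2$. Together with Eq. (16), this gives $\|u_z\|^2\le2F_0(|z|)$. We also have $|u_z|\le u\le\rho$, because $u_z$ is the Laplace transform of a nonnegative diffusion kernel.

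Multiplying Eq. (1) by $\varphi/\cos\theta$ and integrating gives

$$\langle\varphi\rangle-B(\sin\theta,\varphi)=\int\sigma\Big[\frac{\sin^2\theta}{\cos\theta}\nabla\theta\cdot\nabla\varphi+\frac{\varphi\sin\theta}{\cos^2\theta}(\nabla\theta)^2\Big]+z\int m\varphi\,(\tan\theta-\sin\theta).$$

By Eq. (18), the right side is bounded by $C\rho^2\|\theta\|\|\varphi\|+C\rho\|\theta\|^2\max|\varphi|$. The choice $\varphi=(\sin\theta)^*$, with Eq. (16), gives $\|\theta\|^2\le CF_0(|z|)$. For $\varphi=u_z$ the left side equals $F_0-F$. Therefore

$$|F(z)-F_0(z)|\le C\rho^2F_0(|z|).$$

Now deform the integral of $F-F_0$ from $0$ to $-ieV$ into a real segment followed by the arc $|z|=eV$. The segment does not contribute to $\int_0^{eV}dE\,{\rm Re}(F-F_0)$, because both functions are real on it. The arc contributes at most $C\rho^2eVF_0(eV)$, which by Eq. (15) is at most $C\rho^2eI_2$. With the second step, this gives $|I-I_2|\le C\rho^2I_2$.

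When $\rho$ is not small, the same estimate follows from $0\le I\le\pi I_2$ after enlarging $C$. We conclude that, for all layouts and all $eV,T\ll\Delta$,

$$\boxed{\;0\le I\le\pi I_2,\qquad|I-I_2|\le C\,u_+^2\,I_2\;}\tag{19}$$

with a numerical constant $C$. Smallness of the single static number $u_+$ thus guarantees the accuracy of the whole second-order $I$–$V$ curve.

Let us apply these results to concrete layouts. The first is a junction of area $S$ covering a thin film of thickness $d$, with leads of any shape. Dropping the gradient term in the variational principle for $F_0$ gives $\omega F_0(\omega)\le\int d^2r\,g^2/md$. We let $\omega\to\infty$ in Eq. (17) and take $g$ and $d$ uniform. With $m=2e^2\nu/\hbar$, where $\nu$ is the density of states for both spins,

$$I\le\frac{\pi\hbar G_T^2}{4e^3\nu dS}.$$

The right side is the current plateau of the second-order theory for this geometry. It is therefore a ceiling to all orders, without the extra factor $\pi$ of Eq. (19). By Eq. (14), the jump to this plateau at $V=0$ is replaced by a rise whose slope cannot exceed $0.406\,G_T$.

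The second layout is a uniform circular junction of radius $r_1$ on a film of sheet resistance $R_\Box$, with a reservoir at radius $r_2$. With $\ell=\ln(r_2/r_1)$ we find

$$(u_-,\ \bar u,\ u_+)=\frac{G_TR_\Box}{2\pi}\Big(\ell,\ \ell+\frac14,\ \ell+\frac12\Big).$$

Since $x^2\eta(x)$ increases with $x$, the two sides of Eq. (8) differ by a factor of at most $(1+1/2\ell)^2$. Up to this factor, $G(0)=G_Th(\bar u)$ at every coupling strength. This sums the logarithmic enhancement of Ref. [1] to all orders, with a controlled error.

The third layout is a junction overlapping the end of a strip. Let $R_J$ be the resistance of the covered part and $R_L$ that of the lead. Then

$$u_-=G_TR_L,\qquad\bar u=G_T(R_L+R_J/3),\qquad u_+=G_T(R_L+R_J/2).$$

For $G_TR_L=0.5$ and $G_TR_J=0.3$, second-order theory predicts a zero-bias conductance of $0.6\,G_T$. Equations (8) and (14) give $0.36\,G_T<G(0)<0.39\,G_T$, and the upper limit holds at all $eV\ll\Delta$.

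In conclusion, the linear diffusion problem that describes two-electron tunneling also constrains the subgap current to all orders in the tunnel conductance. For every layout it brackets the zero-bias conductance, bounds the differential conductance throughout the gap, and limits the error of the second-order current. The bounds (8) and (14) are optimal at low voltage. We do not claim optimality of Eq. (14) for $eV$ comparable to $\Delta$, or of the constants in Eq. (19). A lower bound on the finite-bias current at strong coupling remains open.

---

[1] F. W. J. Hekking and Yu. V. Nazarov, Phys. Rev. Lett. **71**, 1625 (1993), arXiv:cond-mat/9302034; Phys. Rev. B **49**, 6847 (1994).

[2] K. D. Usadel, Phys. Rev. Lett. **25**, 507 (1970).

[3] M. Yu. Kupriyanov and V. F. Lukichev, Sov. Phys. JETP **67**, 1163 (1988).

[4] A. F. Volkov, A. V. Zaitsev, and T. M. Klapwijk, Physica C **210**, 21 (1993).

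[5] Yu. V. Nazarov, Phys. Rev. Lett. **73**, 134 (1994); **73**, 1420 (1994); Superlattices Microstruct. **25**, 1221 (1999).

[6] C. W. J. Beenakker, B. Rejaei, and J. A. Melsen, Phys. Rev. Lett. **72**, 2470 (1994); C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).

[7] Y. Tanaka, A. A. Golubov, and S. Kashiwaya, Phys. Rev. B **68**, 054513 (2003), arXiv:cond-mat/0212019.

[8] L. Goedegebuur, T. Kokkeler, and Y. Tanaka, arXiv:2611.10675 (2026).

[9] F. Pistolesi, G. Bignon, and F. W. J. Hekking, Phys. Rev. B **69**, 214518 (2004), arXiv:cond-mat/0303165. This work also checks the tunneling calculation against circuit theory for a wire.

[10] Yu. V. Nazarov and T. H. Stoof, Phys. Rev. Lett. **76**, 823 (1996).

[11] G. Pólya and G. Szegő, *Isoperimetric Inequalities in Mathematical Physics* (Princeton University Press, Princeton, 1951).
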